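\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\simi}{sim}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\price}{price}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lh}{\mathtt{e}}
\newcommand{\ls}{\mathtt{s}}
\newcommand{\lG}{\mathtt{g}}
\newcommand{\lZ}{\mathtt{z}}
\newcommand{\fl}{{\ast}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{Tree Edit Distance is harder for unrooted trees}
\author{Claude}
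\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance between two unrooted ordered trees is the smallest edit distance over all their rootings. Since the work of Klein (ESA'98), the freedom to choose the roots has appeared to cost almost nothing. Both variants can be solved in cubic time, and both have subcubic algorithms for unit costs.

In this paper, we show that for shallow trees and for similar trees this freedom can cost a polynomial factor. Our lower bounds concern combinatorial algorithms and assume the Combinatorial Clique conjecture. For unit costs and trees of diameter at most $8$, the unrooted problem needs $n^{3-o(1)}$ time, while the rooted one takes $\Oh(n^2)$ time. For general costs and distance at most $k$, where $\sqrt n\le k\le n$, the complexity of the unrooted problem is $n^{2\pm o(1)}k$, while the rooted one takes $\Oh(nk^2\log n)$ time. For unit costs and the same range of $k$, the unrooted problem needs $n^{1-o(1)}k^2$ time, which rules out time $\Oh(n+k^{4-\epsilon})$.

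Our main tool is a pair of trees of depth at most $4$ whose optimal matchings can cross one another without being able to exchange their parts.
\end{abstract}

\section{Introduction}

Tree edit distance measures how many edge contractions and label changes are needed to make two ordered trees identical. In the weighted version, the cost of an operation depends on the labels involved. Rooted trees model, for example, RNA secondary structures \cite{SZ}. Unrooted trees, which have a cyclic order of edges around every vertex, arise as skeletons of planar shapes \cite{KTSK}.

For rooted trees of size $n$, Zhang and Shasha \cite{ZS} gave an $\Oh(n^4)$ time algorithm, which takes only $\Oh(n^2)$ time if both trees have constant depth. Klein \cite{Klein} obtained $\Oh(n^3\log n)$ time, and Demaine, Mozes, Rossman and Weimann \cite{DMRW} obtained $\Oh(n^3)$ time. For unit costs, Mao \cite{Mao} broke the cubic barrier using fast matrix multiplication, and Nogler et al.~\cite{NPSVXY} reached $\Ot(n^{(3+\omega)/2})$ time. The weighted problem is equivalent to All Pairs Shortest Paths \cite{BGMW,NPSVXY}, for which Alman and Vassilevska Williams \cite{AV} recently found a truly subcubic algebraic algorithm.

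Faster algorithms exist when the distance is at most $k$. For strings, $\Oh(n+k^2)$ time suffices \cite{LV}. For rooted trees, Akmal and Jin \cite{AJ} gave an $\Oh(nk^2\log n)$ time algorithm. Kociumaka and Shahali \cite{KS} extended this bound to arbitrary costs of at least $1$, and obtained $\Oh(n+k^6\log k)$ time for costs that also satisfy the triangle inequality.

An unrooted instance amounts to $\Oh(n)$ rooted ones, but known algorithms avoid paying this factor. Maes \cite{Maes} showed this for cyclic strings, that is, for stars. Klein's algorithm handles all rootings at no extra cost, and Dudek and Gawrychowski \cite{DG} matched the $\Oh(n^3)$ bound. Pióro \cite{Pioro} carried Mao's algorithm over to unrooted trees with a small loss in the exponent, and asked whether the loss can be removed. These results suggest a more general question:
\begin{center}
\emph{Can the edit distance between unrooted trees always be computed\\ about as fast as the edit distance between rooted trees?}
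\end{center}
We give a conditional negative answer.

\subsection{Our contribution}

As usual, we call an algorithm \emph{combinatorial} if it avoids algebraic techniques such as fast matrix multiplication. We use the following standard assumption (see \cite{ABV,HNS}).

\begin{conjecture}[Combinatorial Clique]\label{conj}
For every $r\ge 3$ and $\epsilon>0$, no combinatorial algorithm detects an $r$-clique in an $N$-vertex graph in $\Oh(N^{r-\epsilon})$ time.
\end{conjecture}

Several hypotheses about unrestricted algorithms have recently been refuted, see e.g.~\cite{AV,Fischer}. To our knowledge, Conjecture~\ref{conj} is not affected. Our reductions are deterministic and elementary, and their correctness does not depend on the informal meaning of ``combinatorial''.

Our first result concerns shallow trees.

\begin{theorem}\label{th:shallow}
Consider unrooted trees with at most $n$ edges and diameter at most $8$.
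\begin{enumerate}[(a)]
\item Under Conjecture~\ref{conj}, no combinatorial algorithm computes their unweighted edit distance in $\Oh(n^{3-\epsilon})$ time for any $\epsilon>0$.
\item Computing the minimum weight of a triangle in an $N$-vertex graph reduces in $\Oh(N^2)$ time to one weighted instance with $n=\Oh(N)$ and costs that form a metric.
\end{enumerate}
\end{theorem}

Each rooting of such an instance can be solved in $\Oh(n^2)$ time \cite{ZS}. Thus (a) says that trying the rootings one by one is essentially optimal. Part (b) separates the two variants for all algorithms, unless a minimum-weight triangle can be found in almost quadratic time.

Our second result concerns trees of any shape, and it is tight.

\begin{theorem}\label{th:weighted}
Given two unrooted trees with at most $n$ edges, a cost function with all nonzero costs at least $1$, and a threshold $k\ge1$, we can decide in $\Oh(n^2k\log n)$ time whether the weighted edit distance is at most $k$. Under Conjecture~\ref{conj}, for every $\alpha\in[\frac12,1]$ and $\epsilon>0$, no combinatorial algorithm solves all instances with $k\le n^\alpha$ in $\Oh(n^{2+\alpha-\epsilon})$ time.
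\end{theorem}

For the same cost functions, the rooted problem takes $\Oh(nk^2\log n)$ time \cite{KS}. Hence forgetting the roots costs a factor of about $n/k$ or more. The hard instances have unit costs for all labels but one. Their costs do not satisfy the triangle inequality, which that algorithm does not require.

Finally, with unit costs the dependence on $k$ is still worse than cubic.

\begin{theorem}\label{th:unit}
Under Conjecture~\ref{conj}, for every $\alpha\in[\frac12,1]$ and $\epsilon>0$, no combinatorial algorithm decides in $\Oh(n^{1+2\alpha-\epsilon})$ time whether two unrooted trees with at most $n$ edges have unweighted edit distance at most a given $k\le n^\alpha$. In particular, no combinatorial algorithm runs in $\Oh(n+k^{4-\epsilon})$ time.
\end{theorem}

So the $\Oh(n^3)$ time algorithm of Dudek and Gawrychowski has no combinatorial counterpart with running time $\Ot(n+k^3)$.

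The closest earlier lower bounds are the following. Bringmann et al.~\cite{BGMW} use deep trees and large costs, and Dudek and Gawrychowski \cite{DG} transfer their result from rooted to unrooted trees. Hu, Nogler and Saha \cite{HNS} use Conjecture~\ref{conj} to bound the update time for dynamic rooted trees with unit costs. None of these bounds distinguishes the two variants.

\subsection{Technical overview}

\paragraph*{Sketch of the reduction for shallow trees:}
The second tree is a cyclic sequence of small \emph{cells}, and the first is a sequence of small \emph{items}. A matching makes the items read the cells from left to right. One item can do this in two equally good ways. It can read one cell, from boundary to boundary, or it can advance by two cells, from the middle of a cell to the middle of another. A fast matching can therefore overtake a slow one without meeting it. This cannot happen for strings, and the algorithm of Maes relies on that fact.

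A matching can change from slow to fast for free only if the current item and the current cell pass a test. The indices of this item and this cell determine where the matching started and where it will end. Thus the test can check a relation between the two positions. We call this gadget a \emph{switch}. Three switches around a cycle check a triangle. Following Abboud, Backurs and Vassilevska Williams \cite{ABV}, we let the corners of this triangle be cliques of a much smaller graph, so that the tests have short descriptions.

\paragraph*{Sketch of the reduction for similar trees:}
From switches we build rooted trees $Z_t$ and $G_{t'}$ whose distance tells whether the tuples of vertices $t$ and $t'$ extend to a large clique. As in \cite{HNS}, only a tiny part of the trees depends on the fixed vertices. We attach all versions to a common center. In an optimal matching, one pair of branches solves a hard instance and the other pairs are almost identical. The choice of rooting selects the hard pair. For Theorem~\ref{th:weighted} we also let the matching choose a place where it shifts by one period. Cassis, Kociumaka and Wellnitz \cite{CKW} used such a shift for weighted string edit distance.

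\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:cubic} we construct the switch and prove Theorem~\ref{th:shallow}. In Section~\ref{sec:super} we prove Theorems~\ref{th:weighted} and~\ref{th:unit}.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{0,\dots,N-1\}$. Graphs are simple and have vertex set $[N]$. Trees are ordered and have labels on edges, and $|T|$ is the number of edges of $T$. The Euler tour of a rooted tree contains every edge twice. The rootings of an unrooted tree correspond to the cyclic shifts of its Euler tour.

\begin{definition}[Matching]
A \emph{matching} between two rooted trees is a partial bijection between their edges such that the induced map between the Euler tours preserves order. This map sends first occurrences to first occurrences, and second to second.
\end{definition}

Equivalently, a matching is an isomorphism, ignoring labels, between the ordered trees obtained by contracting all unmatched edges.

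\begin{definition}[Tree Edit Distance]
Let $w$ be a cost function on pairs of elements of $\Sigma\cup\{\bot\}$, where $\Sigma$ is the set of labels, with $w(x,x)=0$ and $w(x,y)\ge1$ for $x\ne y$. A matching pays $w(x,y)$ for each matched pair with labels $x,y$. For each unmatched edge with label $x$ it pays $w(x,\bot)$ in the first tree and $w(\bot,x)$ in the second. The \emph{weighted edit distance} $\ed^w$ of two rooted trees is the minimum cost of a matching. For unrooted trees we also minimize over the rootings. When all nonzero costs equal $1$, we write $\ed$.
\end{definition}

This is the definition used in \cite{KS}. If $w$ satisfies the triangle inequality, it agrees with the definition by sequences of operations. We assume that $w$ can be evaluated in constant time. For unrooted trees, we may fix any rooting of the first tree and minimize only over the rootings of the second \cite{Klein,Pioro}.

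\begin{definition}[Similarity]
A matched pair has \emph{weight} $2$ if its labels are equal, and $1$ otherwise. For unit costs, the cost of a matching between $T_1$ and $T_2$ is $|T_1|+|T_2|$ minus its total weight. The maximum total weight is the \emph{similarity} $\simi(T_1,T_2)$.
\end{definition}

\paragraph*{Tree definitions:}
For rooted trees $X$ and $Y$, the tree $XY$ is obtained by merging their roots, with $X$ on the left. We write $X^m$ for $m$ copies of $X$ merged in this way. For a label $x$, the tree $x[X]$ consists of one edge with label $x$ and the tree $X$ below it. A label $x$ alone denotes a single edge, which we call a leaf. An unrooted tree given by such an expression is obtained by forgetting the root, and we call the former root its \emph{center}.

\paragraph*{Vector definitions:}
Fix a constant $d$ and let $M=(3N)^d$. For $x\in\mathbb Z^d$ let
\[
\enc{x}=\sum_{c\in[d]}x_c(3N)^c .
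\]
This map is linear. On $\{-N+1,\dots,2N-2\}^d$ it is injective and its absolute value is less than $M$.

A predicate $\Phi(x,z)$ on $[N]^d\times[N]^d$ is \emph{pairwise} if it is a conjunction of conditions $\Phi_{c,c'}(x_c,x_{c'},z_c,z_{c'})$ over all $(c,c')\in[d]^2$. We let $q=d^2$ be the number of these conditions.

\section{Cubic lower bound for trees of constant diameter}\label{sec:cubic}

\subsection{Cells and items}

Every construction uses a constant number of switches, each with an identifier $s$. The \emph{test labels} are the tuples $(s,c,c',\pi,\pi')$ with $c,c'\in[d]$ and $-N<\pi,\pi'\le N$. There are $\Oh(N^2)$ of them. We identify a set of test labels with the sequence of leaves that carry these labels, in lexicographic order.

Let $D=\fl[\Gamma_{\mathrm{all}}]$, where $\Gamma_{\mathrm{all}}$ is the set of all test labels. For a set $\Gamma$ of test labels we define the \emph{cell}
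\[
C(\Gamma)\;=\;D\ \ \fl\Big[\,\fl\big[\ \fl\ \fl\ \ \lh[\,\la\,\la\,\Gamma\,]\ \ D\ \ \lh[\,\lb\,\lb\,]\ \ \fl\ \fl\ \big]\Big].
\]
It has depth $4$ and size $\Oh(N^2)$. We write $C=C(\emptyset)$. The edges with labels $\la$ and $\lb$ in a cell are its \emph{letters}, and the two edges with label $\lh$ are its \emph{halves}.

A \emph{host} is a rooted tree of one of two kinds:
\begin{itemize}
\item any rooting of the unrooted tree formed by a sequence of at least five cells;
\item a sequence of cells and leaves $\fl$, with additional nested edges labeled $\ls$, each inserted above at least four consecutive whole cells.
\end{itemize}
In a host, every edge is either \emph{short} or \emph{long}. A short edge is an additional leaf $\fl$, or has the same subtree as it has in its cell. A long edge has at least $16$ letters below it. Indeed, in a host of the first kind the subtree changes only for edges on the path from the root to the center, and these have all other cells below them.

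We identify each letter with the step of the Euler tour that goes towards its endpoint of degree one. The letters of a host with $g$ cells then spell a cyclic shift of $(\mathtt{aabb})^g$. A \emph{boundary} is a position in this word between two cells.

There are four kinds of \emph{items}, each with a \emph{price}:
\begin{center}
\begin{tabular}{ll}
item & price\\\hline
the leaf $\lb$ & $1/2$\\
the leaf $\lh$ & $0$\\
a \emph{test} $K=\lh[\Pi]$, where $\Pi$ is a set of $q$ test labels & $q$\\
$A={\circ}[\,{\circ}[\,\lb\,\lb\,\la\,\la\,\lb\,\lb\,\la\,\la\,]\,]$ & $2$
\end{tabular}
\end{center}
The label $\circ$ does not occur in hosts. A test $\lh[\Pi]$ \emph{passes} a cell $C(\Gamma)$ if $\Pi\subseteq\Gamma$.

Consider a matching between a sequence of items and a host. For an item $X$, take the shortest segment of the Euler tour of the host that contains both occurrences of every edge matched to an edge of $X$. This segment may be empty. The segments of different items are disjoint and appear in the order of the items. We say that $X$ \emph{reads} the letters in its segment, and we denote their number by $\ell(X)$.

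Let $\gain(X)$ be the weight of the pairs that involve $X$, minus $|X|$. It equals the number of edges of $X$ matched to equal labels, minus the number of unmatched edges of $X$. Finally, let
\[
\loss(X)=\price(X)+\ell(X)/2-\gain(X).
\]

\begin{lemma}\label{lem:loss}
Every item has nonnegative loss. If the loss is zero, then:
\begin{enumerate}[(a)]
\item a leaf $\lb$ reads one letter $\lb$;
\item a leaf $\lh$ reads nothing, or the two letters of one half;
\item a test reads nothing, or the letters $\mathtt{aa}$ of a cell that it passes;
\item the item $A$ reads $\mathtt{aabb}$ or $\mathtt{bbaabbaa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell(X)$. A leaf $\lb$ has positive gain only if it is matched to a letter $\lb$. Then its gain is $1$ and $\ell\ge1$. This proves (a).

For (b) and (c), note that $|X|=\price(X)+1$. If $\gain(X)\le\price(X)$, the loss is at least $\ell/2$. Otherwise all edges of $X$ are matched to equal labels and the loss is $\ell/2-1$. In that case the top edge of $X$ is matched to a half, so $\ell\ge2$, with equality only if this half is short. For a test, the labels of $\Pi$ occur below this half, so it is the first half of a cell that the test passes.

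For (d), suppose first that both edges $\circ$ are unmatched. Then $\gain(A)\le\min(8,\ell)-2$, so
\[
\loss(A)\ge 4+\ell/2-\min(8,\ell)\ge0 .
\]
Equality requires that $\ell=8$ and that all eight leaves are matched to equal letters. Then $A$ reads $\mathtt{bbaabbaa}$.

Suppose now that an edge $\circ$ is matched to an edge $f$ with $\ell_f\le\ell$ letters below it. All matched leaves of $A$ are matched below $f$, so $\gain(A)\le\min(8,\ell_f)$. If $f$ is long, the loss is at least $2+8-8>0$. If $f$ is short, then $\ell_f\le4$ and
\[
\loss(A)\ge 2+\ell/2-\ell_f\ge0 .
\]
Equality requires $\ell=\ell_f=4$, and then $A$ reads $\mathtt{aabb}$.
\end{proof}

For a host with $g$ cells, let
\[
\Lambda=2g+\sum_X\big(|X|+\price(X)\big).
\]
The host has $4g$ letters, so the weight of the matching equals
\begin{equation}\label{eq:total}
\Lambda-\sum_X\loss(X)-\tfrac12\cdot(\text{number of letters that no item reads}).
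\end{equation}
Hence the weight is at most $\Lambda$. We call the matching \emph{tight} if its weight is $\Lambda$, that is, if all losses are zero and all letters are read.

Every case of Lemma~\ref{lem:loss} can be realized with loss zero:
\begin{itemize}
\item A leaf $\lb$ is matched to a letter $\lb$. A leaf $\lh$ is matched to a leaf $\fl$ or to a half.
\item A test is matched into a copy of $D$, with gain $q$, or into the first half of a cell that it passes, with gain $q+1$.
\item In a \emph{slow step}, the edges $\circ$ of $A$ are matched to the two nested edges $\fl$ of a cell, and its leaves are matched to the leaves $\fl\,\fl\,\la\,\la\,\lb\,\lb\,\fl\,\fl$. The gain is $4$.
\item In a \emph{fast step}, the edges $\circ$ are unmatched, and the leaves are matched to eight consecutive letters, starting in the middle of a cell. The gain is $6$.
\end{itemize}

\subsection{The switch}

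Let $\Phi$ be a pairwise predicate. The \emph{switch} for $\Phi$ with identifier $s$ consists of a sequence of items $P$ and a sequence of cells $H$:
\[
P=K_0\,A\,K_1\,A\cdots A\,K_{2M}\ \lb\,\lb,
\qquad
H=C(\Gamma_0)\,C(\Gamma_1)\cdots C(\Gamma_{3M}).
\]
If $i=M+\enc{p}$ for some $p\in\{-N+1,\dots,N-1\}^d$, then the test $K_i$ has the labels $(s,c,c',p_c,p_{c'})$ for all $(c,c')\in[d]^2$. Otherwise it has the labels $(s,c,c',N,N)$.

If $j=M+\enc{\rho}$ for some $\rho\in\{-N+1,\dots,2N-2\}^d$, then $\Gamma_j$ consists of the labels $(s,c,c',\pi,\pi')$ for which the four numbers
\[
\rho_c-\pi,\qquad \rho_{c'}-\pi',\qquad \rho_c-2\pi,\qquad \rho_{c'}-2\pi'
\]
belong to $[N]$ and satisfy $\Phi_{c,c'}$. Otherwise $\Gamma_j$ is empty. No set $\Gamma_j$ contains a label with $\pi=N$.

Substituting $x=\rho-p$ and $z=\rho-2p$, we see that $K_i$ passes $C(\Gamma_j)$ if and only if
\begin{equation}\label{eq:pass}
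i=M+\enc{x}-\enc{z}\quad\text{and}\quad j=M+2\enc{x}-\enc{z}
\quad\text{for some $x,z\in[N]^d$ with $\Phi(x,z)$.}
\end{equation}

In all our hosts, a set $\Gamma$ contains labels with identifier $s$ only if its cell lies in a copy of $H$. We number the boundaries relative to a copy of $H$ so that it starts at boundary $0$ and ends at boundary $3M+1$.

\begin{lemma}\label{lem:switch}
\begin{enumerate}[(a)]
\item Suppose that in a tight matching $P$ starts reading at a boundary. Then there are $x,z\in[N]^d$ with $\Phi(x,z)$ such that, relative to some copy of $H$, it starts at boundary $\enc{x}$ and ends at boundary $3M+1+\enc{z}$.
\item Conversely, suppose that $\Phi(x,z)$ holds and the host contains all cells between these two boundaries. Then $P$ can be matched into these cells so that all their letters are read and all losses are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a tight matching, every item starts reading where the previous one stopped. At a boundary the next letter is $\la$. So, by Lemma~\ref{lem:loss}, an item $A$ that starts at a boundary reads one cell and stops at the next boundary. The final items $\lb\,\lb$ cannot start at a boundary. Hence some test reads $\mathtt{aa}$.

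Let $K_i$ be the first such test. It passes a cell $C(\Gamma_j)$ of a copy of $H$, and \eqref{eq:pass} gives $x$ and $z$. Exactly $i$ copies of $A$ precede $K_i$, so $P$ started at boundary $j-i=\enc{x}$.

After $K_i$ we are in the middle of a cell and the next letter is $\lb$. In such a position a test reads nothing, and $A$ advances by two cells to another such position. There are $2M-i$ remaining copies of $A$, and the final items $\lb\,\lb$ complete the last cell. Thus $P$ ends at boundary
\[
j+2(2M-i)+1=3M+1+\enc{z}.
\]

(b) Define $i$ and $j$ by \eqref{eq:pass}. Both lie between $0$ and $2M$. The first $i$ copies of $A$ make slow steps, and the test before each of them uses the leading $D$ of the same cell. The test $K_i$ uses the first half of cell $j$. The remaining copies of $A$ make fast steps, and the test after each of them uses the inner $D$ of the cell where the step ends. The two leaves $\lb$ use the next two letters. This map preserves the order of the Euler tours, so it is a matching.
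\end{proof}

\subsection{Closing the cycle}

\begin{lemma}\label{lem:cycle}
For the unrooted trees $T_1=PPP$ and $T_2=HHH$ we have $\simi(T_1,T_2)\le\Lambda$. Equality holds if and only if there are $x,y,z\in[N]^d$ with $\Phi(x,y)$, $\Phi(y,z)$ and $\Phi(z,x)$.
\end{lemma}

\begin{proof}
Root $T_1$ at its center, before the first copy of $P$. Every rooting of $T_2$ is a host, so \eqref{eq:total} gives the inequality.

In a tight matching, the three copies of $P$ together read the cyclic word of $T_2$ exactly once. Each of them ends by reading $\mathtt{bb}$, so it ends at a boundary. Hence each of them also starts at a boundary, and Lemma~\ref{lem:switch}(a) gives pairs $(x^i,z^i)$ that satisfy $\Phi$, for $i\in\mathbb Z_3$. Each copy ends where the next one starts, so $\enc{z^i}\equiv\enc{x^{i+1}}\pmod{3M+1}$. Both numbers lie in $[M]$, and therefore $z^i=x^{i+1}$.

Conversely, given $x,y,z$, root $T_2$ at its center at boundary $\enc{x}$, and apply Lemma~\ref{lem:switch}(b) three times.
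\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shallow}]
(a) Let $\Phi(x,z)$ say that the coordinates of $x$ form a $d$-clique and that each of them is adjacent to each coordinate of $z$. This predicate is pairwise. By Lemma~\ref{lem:cycle}, the value $\ed(T_1,T_2)$ tells whether the graph has a $3d$-clique. Both trees have diameter at most $8$ and can be built in $\Oh(MN^2)=\Oh(N^{d+2})$ time. An $\Oh(n^{3-\epsilon})$ time algorithm, where we may assume $\epsilon\le1$, would detect $3d$-cliques in $\Oh(N^{(d+2)(3-\epsilon)})$ time. For $d\ge7/\epsilon$ this is $\Oh(N^{3d-1})$.

(b) Shift and scale the edge weights of the graph so that they lie in $[0,\frac14]$. Take $d=1$, let $\Phi(x,z)$ say that $xz$ is an edge, and remove all leaves with test labels from $T_1$ and $T_2$. The trees now have $\Oh(N)$ edges, and every test and every $D$ is a single leaf. Tests now have price $0$.

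We move the tests into the weights of pairs. A pair formed by $K_i$ and the first half of cell $j$ of a copy of $H$ has weight $2$ if \eqref{eq:pass} holds. Such a pair also has a \emph{penalty}, equal to the weight of the graph edge $xz$. All other pairs that involve a test have weight $1$. The remaining weights are unchanged, and all other penalties are zero.

A test still has gain at most $1$, with equality only if it is matched to the first half of a cell that it passes. So Lemmas~\ref{lem:loss}--\ref{lem:cycle} hold with the same proofs. Every tight matching describes a triangle, and every triangle arises in this way. The total penalty of such a matching is the weight of the triangle, which is at most $\frac34$. Any other matching has weight at most $\Lambda-1$.

Now give all edges distinct labels. Let an unmatched edge cost $\frac32$. Let a matched pair cost $3$ minus its weight plus its penalty, and put $w=2$ on two different labels from the same tree. We make $w$ symmetric. All nonzero costs lie in $[1,2]$, so $w$ is a metric. The number
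\[
\ed^w(T_1,T_2)-\tfrac32(|T_1|+|T_2|)+\Lambda
\]
is the minimum weight of a triangle if there is one, and is at least $1$ otherwise.
\end{proof}

\section{Supercubic lower bounds for bounded distance}\label{sec:super}

In this section we fix constants $1\le\tau\le h$ and put $d=h+2$. A pair of tuples $t,t'\in[N]^\tau$ is \emph{good} if there is a $3h$-clique $X$ such that $X\cup\{t_c,t'_{c'}\}$ is a $(3h+2)$-clique for all $c,c'\in[\tau]$. Both reductions use the following lemma.

\begin{lemma}\label{lem:family}
For every graph on $[N]$ there are rooted trees $Z_t$ and $G_t$ for $t\in[N]^\tau$, rooted trees $Z_\star$ and $G_\star$, and integers $\Delta\le\Oh(N^{h+4})$ and $\delta_Z,\delta_G=\Oh(N^4)$, with the following properties.
\begin{enumerate}[(a)]
\item Each of these trees and numbers can be computed in $\Oh(N^{h+4})$ time.
\item For every $t$, the tree $Z_\star$ is obtained from $Z_t$ by contracting $\delta_Z$ edges, and $G_\star$ is obtained from $G_t$ by contracting $\delta_G$ edges.
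\item $\ed(Z_t,G_{t'})\ge\Delta$, with equality if and only if $(t,t')$ is good.
\end{enumerate}
\end{lemma}

If $\Delta<0$, then no pair is good. So when applying the lemma we assume that $\Delta\ge0$.

\subsection{A family of similar rooted trees}

We now prove Lemma~\ref{lem:family}. Coordinates $2,\dots,d-1$ of a vector hold $h$ vertices of the clique. Coordinates $0$ and $1$ are scratch space for one vertex of $t$ and one vertex of $t'$. For $z\in[N]^d$, define $\bar z$ by $\bar z_c=N-1-z_c$. Then $\enc{z}+\enc{\bar z}=U$, where $U=\enc{(N-1,\dots,N-1)}<M$.

We use two pairwise predicates:
\begin{itemize}
\item $\mathrm{Clq}(x,z)$ says that $z=x$ and that the coordinates of $x$ form a $d$-clique.
\item $\mathrm{Adj}(x,z)$ says that $x_0=x_1=z_0=z_1=0$ and that $x_c$ is adjacent to $z_{c'}$ for all $c,c'\ge2$.
\end{itemize}

The construction has $R=3(\tau^2+1)$ \emph{stages}, divided into three phases. A phase consists of one \emph{probe} for each $(c,c')\in[\tau]^2$, followed by one \emph{move}. Stage $s$ has a switch $(P_s,H_s)$ with identifier $s$, and two shifts $u_s$ and $v_s$:
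\begin{itemize}
\item The probe for $(c,c')$ uses the predicate $\mathrm{Clq}$, with $u_s=t_c$ and $v_s=3N\cdot t'_{c'}$.
\item The first two moves use $\mathrm{Adj}(x,z)$, and the last one uses $\mathrm{Adj}(x,\bar z)$. For moves, $u_s=v_s=0$.
\end{itemize}
The switches do not depend on $t$ or $t'$. Let $S=3N^2$, which exceeds all shifts, and put
\[
P'_s=A^{S+u_s}\,P_s\,A^{S-u_s},\qquad H'_s=C^{S-v_s}\,H_s\,C^{S+v_s}.
\]
Each $H'_s$ has $L=3M+1+2S$ cells. We define
\[
Z_t=\lh^{2M}\ \ \ls\big[\,A^M\,P'_1\cdots P'_R\,\big]\ \ \lh^{2M}.
\]
To define $G_{t'}$, start with the sequence
\[
\fl^{2M}\ \ C^M\ H'_1\cdots H'_R\ C^M\ \ \fl^{2M}
\]
and number its boundaries from $0$. For every $\xi\in\{0,\dots,U\}$, insert an edge $f_\xi$ with label $\ls$ above the cells between boundaries $\xi$ and $M+RL+U-\xi$. These edges are nested, so $G_{t'}$ is a host.

Both trees have size $\Oh(MN^2)=\Oh(N^{h+4})$. We obtain $Z_\star$ by contracting the $2S$ copies of $A$ around every $P_s$, and $G_\star$ by contracting the $2S$ cells around every $H_s$. The results do not depend on the shifts, because each $f_\xi$ begins in the first $C^M$ and ends in the last $C^M$. This gives (a) and (b).

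For (c), note that $Z_t$ is a sequence of items with one additional edge $\ls$. By \eqref{eq:total}, we have $\simi(Z_t,G_{t'})\le\Lambda+2$. A matching attains this value exactly when it is tight on the items and matches the edge $\ls$ to some $f_\xi$. We put
\[
\Delta=|Z_t|+|G_{t'}|-\Lambda-2,
\]
which does not depend on $t$ or $t'$. It remains to show that such a matching exists if and only if $(t,t')$ is good.

\paragraph*{From a matching to a clique:}
All letters are read, so the items below $\ls$ read exactly the cells below $f_\xi$. They start at a boundary. A run of copies of $A$ that starts at a boundary reads one cell per copy, and by Lemma~\ref{lem:switch}(a) a switch that starts at a boundary ends at a boundary. Hence every $P'_s$ starts at a boundary.

Let $\lambda_s$ be the position of this boundary relative to the start of $H'_s$. Let $\lambda_{R+1}$ be the position where $P'_R$ ends, relative to the end of $H'_R$. We have $\lambda_1=\xi$ and $\lambda_{R+1}=U-\xi$. By Lemma~\ref{lem:switch}(a), for every $s$ there are vectors $x^s,z^s$ that satisfy the predicate of stage $s$ and
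\begin{equation}\label{eq:lanes}
\enc{x^s}=\lambda_s+u_s+v_s,\qquad \enc{z^s}=\lambda_{s+1}+u_s+v_s .
\end{equation}
For a probe, $x^s=z^s$, so $\lambda_{s+1}=\lambda_s$. Thus $\lambda_s$ is constant within each phase.

Let $x,y,z$ be the vectors $x^s$ of the three moves. Their scratch coordinates are zero, and the values of $\lambda_s$ in the three phases are $\enc{x}$, $\enc{y}$ and $\enc{z}$. The first two moves give $\mathrm{Adj}(x,y)$ and $\mathrm{Adj}(y,z)$. For the last move, $\enc{z^R}=U-\enc{x}=\enc{\bar x}$, so it gives $\mathrm{Adj}(z,x)$.

For the probe $(c,c')$ of the first phase, \eqref{eq:lanes} gives
\[
x^s=(t_c,\,t'_{c'},\,x_2,\dots,x_{d-1}),
\]
so these vertices form a $d$-clique. The same holds for $y$ and $z$. Hence the non-scratch coordinates of $x$, $y$ and $z$ form a $3h$-clique which shows that $(t,t')$ is good.

\paragraph*{From a clique to a matching:}
Split $X$ into three parts of size $h$, and write them as vectors $x,y,z$ with zero scratch coordinates. Match $\ls$ to $f_\xi$, where $\xi=\enc{x}$. Set $\lambda_s$ to $\enc{x}$, $\enc{y}$ and $\enc{z}$ in the three phases, and set $\lambda_{R+1}=\enc{\bar x}$. The vectors defined by \eqref{eq:lanes} satisfy the predicates of all stages. We match every $P_s$ by Lemma~\ref{lem:switch}(b), and let all other copies of $A$ make slow steps. These items read exactly the cells below $f_\xi$.

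At most $M$ cells remain on each side of $f_\xi$. We match their halves to leaves $\lh$, and the other leaves $\lh$ to the outer leaves $\fl$. All letters are read and all losses are zero. This finishes the proof of Lemma~\ref{lem:family}.

\subsection{Unit costs}\label{sec:unit}

\begin{lemma}\label{lem:unit}
Detecting a $(\tau+3h)$-clique in an $N$-vertex graph reduces in $\Oh(N^{\tau+h+4})$ time to deciding whether $\ed(T_1,T_2)\le k$ for two unrooted trees and $k=\Oh(N^{h+4})$.
\end{lemma}

\begin{proof}
List the $\tau$-cliques of the graph as tuples $t^1,\dots,t^m$, repeating each three times. If the list is empty, we are done. Otherwise $3\le m\le3N^\tau$. Add a vertex $o$ adjacent to all others, let $t=(o,\dots,o)$, and apply Lemma~\ref{lem:family} to the new graph. The pair $(t,t^j)$ is good if and only if $t^j$ extends to a $(\tau+3h)$-clique of the original graph.

Let $k=\Delta+(m-1)\delta_G$. Since $\tau\le h$, we have $k=\Oh(N^{h+4})$. Let $B(X)$ be the \emph{branch} formed by a path of $k+1$ edges with a new label $\#$, with the \emph{content} $X$ below it. We define
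\[
T_1=B(Z_t)\ B(G_\star)^{m-1},\qquad T_2=B(G_{t^1})\cdots B(G_{t^m}).
\]
If $(t,t^j)$ is good, we root $T_2$ at its center before branch $j$ and match the branches in order. This costs $\Delta+(m-1)\delta_G=k$.

Conversely, root $T_1$ at its center and consider a matching of cost at most $k$ with some rooting of $T_2$. In each branch $i$ of $T_1$, some edge $f_i$ with label $\#$ is matched to an edge $f'_i$ with label $\#$, as otherwise this branch alone costs more than $k$. If we contract all edges of $T_1$ except three of the $f_i$, we obtain a star. The same must hold for their images. But two images in one branch of $T_2$, together with any third image, would give a path. Hence $f'_1,\dots,f'_m$ lie in distinct branches.

None of the $f'_i$ is below another, so the part of $T_2$ below $f'_i$ is the side away from the center. Therefore the content of branch $i$ is matched only into the branch of $f'_i$. The pairs between the two contents form a matching of these rooted trees.

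The weight of a pair that involves an edge $\#$ is at most the number of edges $\#$ in it. So the total weight of such pairs is at most the number of edges $\#$ in both trees. It follows that the cost is at least the sum of the edit distances between corresponding contents. For some $j$ we get
\[
k\ \ge\ \ed(Z_t,G_{t^j})+(m-1)\delta_G ,
\]
where the other $m-1$ distances are bounded by the differences of sizes. Thus $\ed(Z_t,G_{t^j})\le\Delta$, and $(t,t^j)$ is good.
\end{proof}

\subsection{General costs}\label{sec:weighted}

With one expensive label, a matching can choose a branch in each tree independently.

\begin{lemma}\label{lem:weighted}
Detecting a $(2\tau+3h)$-clique in an $N$-vertex graph reduces in $\Oh(N^{\tau+h+4})$ time to deciding whether $\ed^w(T_1,T_2)\le k$ for two unrooted trees, a symmetric integer cost function $w$, and $k=\Oh(N^{h+4})$.
\end{lemma}

\begin{proof}
List the $\tau$-cliques as $t^1,\dots,t^m$ with $3\le m\le 3N^\tau$, as before, and put $t^0=t^1$. The graph has a $(2\tau+3h)$-clique if and only if some pair $(t^i,t^j)$ is good. With two new labels $\lG$ and $\lZ$, define
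\begin{align*}
T_1&=\lG[G_\star]\ \lZ[Z_{t^1}]\ \cdots\ \lG[G_\star]\ \lZ[Z_{t^m}],\\
T_2&=\lG[G_{t^0}]\ \lZ[Z_\star]\ \ \lG[G_{t^1}]\ \lZ[Z_\star]\ \cdots\ \lG[G_{t^m}]\ \lZ[Z_\star].
\end{align*}
Let
\[
k_0=\Delta+m\delta_G+(m-1)\delta_Z+2(|Z_\star|+1),\qquad k=2k_0+1 .
\]
Both numbers are $\Oh(N^{h+4})$. We set $w(\lG,\lZ)=k_0+1$, and $w(\lG,x)=k+1$ for every $x\notin\{\lG,\lZ\}$, including $x=\bot$. We make $w$ symmetric and set all other nonzero costs to $1$.

Suppose that $(t^i,t^j)$ is good. Match the branch $\lZ[Z_{t^i}]$ to $\lG[G_{t^j}]$, at cost $k_0+1+\Delta$. Leave unmatched the two branches $\lZ[Z_\star]$ next to $\lG[G_{t^j}]$. In each tree there remain $2m-1$ consecutive branches, with top labels $\lG,\lZ,\dots,\lZ,\lG$. Matching them in order costs $m\delta_G+(m-1)\delta_Z$. The total is $k$.

Conversely, consider a matching of cost at most $k$. Every edge $\lG$ is matched to an edge $\lG$ or $\lZ$. Since $k<2(k_0+1)$, at most one pair has both labels $\lG$ and $\lZ$. The tree $T_2$ has $m+1$ edges $\lG$ and $T_1$ has only $m$. Hence the edges $\lG$ of $T_2$ are matched to all edges $\lG$ of $T_1$ and to the top edge of one branch $\lZ[Z_{t^i}]$. Say that the latter is matched to the top edge of $\lG[G_{t^j}]$.

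In both trees these $m+1\ge3$ edges form a star around the center. So the matching preserves their cyclic order and matches the contents below corresponding edges only to each other. These contents cost at least $\ed(Z_{t^i},G_{t^j})+m\delta_G$.

The matching also preserves the $m+1$ gaps between consecutive edges of the star. Each gap in $T_2$ contains one branch $\lZ[Z_\star]$. Two gaps in $T_1$ are empty, and each of the others contains a branch with $|Z_\star|+1+\delta_Z$ edges. So the gaps cost at least $2(|Z_\star|+1)+(m-1)\delta_Z$. Adding the cost $k_0+1$ of the mixed pair, we get
\[
k\ \ge\ (k_0+1)+(k_0-\Delta)+\ed(Z_{t^i},G_{t^j}).
\]
Thus $\ed(Z_{t^i},G_{t^j})\le\Delta$, and $(t^i,t^j)$ is good.
\end{proof}

The matching upper bound is a simple pruning of Klein's algorithm.

\begin{lemma}\label{lem:upper}
For unrooted trees with at most $n$ edges and $k\ge1$, we can decide whether $\ed^w(T_1,T_2)\le k$ in $\Oh(n^2k\log n)$ time.
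\end{lemma}

\begin{proof}
We use the algorithm of \cite{Klein} in the form given in \cite[Section~3]{KS}. Root $T_1$ arbitrarily. Let $I$ be a segment of its Euler tour, and let $J$ be a cyclic segment of the Euler tour of $T_2$. Let $\mu(I,J)$ be the minimum cost of a matching between the edges that occur twice in $I$ and those that occur twice in $J$, where every unmatched occurrence in $I$ or $J$ pays half the cost of leaving its edge unmatched. The distance is the minimum of $\mu(I,J)$ for the whole tour $I$ and all $J$ of full length.

To compute $\mu(I,J)$, we drop the first occurrence of $I$, or drop the first occurrence of $J$, or match their edges. In the last case we recurse on the two segments inside these edges and on the two segments after them. There is a symmetric rule for the last occurrences. Klein's strategy chooses the side based on $I$ alone, so that only $\Oh(n\log n)$ segments $I$ arise \cite{Klein,KS}.

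Every unmatched occurrence costs at least $\frac12$. So $\mu(I,J)>k$ whenever the lengths of $I$ and $J$ differ by more than $2k$, and we treat all these values as $\infty$. All terms in the recurrence are nonnegative, so values that are at most $k$ are unchanged. For each $I$, only $\Oh(nk)$ segments $J$ remain, and each pair takes constant time.
\end{proof}

\subsection{Total running time}

We now choose the parameters. Fix $\alpha\in[\frac12,1]$ and $\epsilon\in(0,1]$. Take an integer $h\ge28/\epsilon$ and let
\[
\tau=\max\big(1,\lfloor h/\alpha-h\rfloor\big).
\]
Then $1\le\tau\le h$ and $h/\alpha-h-1\le\tau\le h/\alpha-h+1$. In particular, $\tau+h+4\le(h+5)/\alpha$. So for a suitable $n=\Theta(N^{(h+5)/\alpha})$, the instances of Lemmas~\ref{lem:unit} and~\ref{lem:weighted} have at most $n$ edges and satisfy $k\le n^\alpha$.

For unit costs, the clique has size $r=\tau+3h\ge h/\alpha+2h-1$. An $\Oh(n^{1+2\alpha-\epsilon})$ time algorithm runs in time $\Oh(N^\beta)$, where
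\[
\beta=(h+5)\Big(\frac1\alpha+2-\frac\epsilon\alpha\Big)\le \frac h\alpha+2h+20-\epsilon h\le r-1 .
\]
For general costs, the clique has size $r=2\tau+3h\ge 2h/\alpha+h-2$. An $\Oh(n^{2+\alpha-\epsilon})$ time algorithm gives
\[
\beta=(h+5)\Big(\frac2\alpha+1-\frac\epsilon\alpha\Big)\le \frac{2h}\alpha+h+25-\epsilon h\le r-1 .
\]
In both cases the reduction also takes $\Oh(N^{r-1})$ time, so a combinatorial algorithm would contradict Conjecture~\ref{conj}. Together with Lemma~\ref{lem:upper}, this proves Theorems~\ref{th:weighted} and~\ref{th:unit}. The last claim of Theorem~\ref{th:unit} follows by taking $\alpha=\frac12$.

\section{Final remarks}

Under Conjecture~\ref{conj}, we have separated rooted from unrooted trees in two settings, with tight bounds for the unrooted problem in both. Apart from Theorem~\ref{th:shallow}(b), our lower bounds restrict only combinatorial algorithms. In particular, they do not prevent an algebraic algorithm for unrooted trees from matching the $\Ot(n^{(3+\omega)/2})$ bound for rooted trees.

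For unit costs and bounded distance, we have not determined the exact complexity. For $\sqrt n\le k\le n$ it lies between $n^{1-o(1)}k^2$ and $\Ot(n^2k)$. Theorem~\ref{th:unit} meets the running time of the rooted algorithm of Akmal and Jin, so it is not a separation on its own. Any combinatorial algorithm for rooted trees that is polynomially faster somewhere in this range gives one. It would also be interesting to know whether Theorem~\ref{th:weighted} remains tight for costs that satisfy the triangle inequality.

\end{document}
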